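\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\ca{\mathcal{A}}
\def\cd{\mathcal{D}}
\def\ct{\mathcal{T}}
\def\diag{\operatorname{diag}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title[Global Darboux transformations for nonlocal DNLS]
{Global Darboux Transformations and a Critical Angle for the Nonlocal Derivative Nonlinear Schr\"odinger Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
The loop group factorization behind the Darboux transformations (DTs) of the nonlocal matrix derivative nonlinear Schr\"odinger (DNLS) hierarchy holds in general only locally. We construct DTs for which it holds everywhere. They apply to every Schwartz solution that is bounded in $H^1$ or has small initial data, add any number of soliton pairs, and return a bounded Schwartz solution. Their existence is governed by a critical angle $\alpha_*\in(0.23,0.24)$ in the spectral plane, which does not depend on the matrix size. For the vacuum and simple poles, a list of angles is realized by a bounded global solution of the hierarchy if and only if each angle exceeds $\alpha_*$.

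\smallskip
\noindent{\bf Keywords.} nonlocal DNLS hierarchy, loop group factorization, Darboux transformation, global solution, blow-up.

\noindent{\bf MSC2020.} 37K10, 37K15, 37K35, 35Q55

\section{Introduction}

For the focusing NLS hierarchy, rational loops act on solutions globally and preserve smoothness and decay \cite{TU00}. The reason is that the reality condition is positive definite. A nonlocal reduction in the sense of Ablowitz and Musslimani \cite{AM13} pairs $x$ with $-x$, and this positivity is lost. The algebraic formulas survive, but their denominators can vanish.

In \cite{LW26}, Li and Wu derived from a loop algebra splitting the hierarchy of the nonlocal matrix DNLS equation
\begin{equation}\label{dnls}
q_t=\frac i2q_{xx}-\frac i2\big(q(x,t)\,q(-x,t)^*\,q(x,t)\big)_x,\qquad q\in\C^{k\times(n-k)},
\end{equation}
where $*$ is the conjugate transpose. They obtained DTs by factoring the product of a rational loop and a frame. This construction is local. Of their two solutions of \eqref{dnls}, one is singular and the other grows exponentially \cite[Examples 6.1, 6.3]{LW26}.

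The closest global result is due to Zhou \cite[Theorem 4]{Zhou18}. He treats the scalar equation, the zero seed and poles on the continuous spectrum, and obtains bounded solutions that do not decay. Li, Liu and Fan \cite{LLF23} proved global existence for small scalar data. Further explicit solutions and dressing formulas appear in \cite{GGI17,MK22,SSZ19}. For the nonlocal NLS equations, Yang \cite{Yang19} observed that multi-solitons generically collapse, and Tang, Hu and Ling \cite{THL21} gave a sufficient condition for regularity in the reverse-time case. We know of no earlier theorem that adds solitons globally to a nonzero solution of \eqref{dnls}, or that determines where the poles may lie.

This paper does both, for all $k$ and $n$ and for all flows. We normalize the Lax matrix as $\zeta^2I_{k,n-k}+\zeta P$. The \emph{angle} of a pole $\zeta$ is the angle between the line $\R\zeta^2$ and the real axis. The simple elements of \cite{LW26} have angle $0$, and Zhou's global solutions have angle $\pi/2$. We treat the whole interval in between. Let $\alpha_*$ be the unique angle for which
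\begin{equation}\label{H}
H_\alpha(X)=\sin\alpha+\sin^2\alpha\,\cosh X-\cos^2\alpha\,\sin(X\tan\alpha)
\end{equation}
has minimum $0$ on $\R$. The main results are as follows.
\begin{enumerate}
\item Let $q$ be a Schwartz solution that is bounded in $H^1$ or has small initial data. For any $\alpha_1,\dots,\alpha_\nu\in(\alpha_*,\pi/2)$ there are DTs with poles of these angles that are defined wherever $q$ is. The new solution is bounded and Schwartz, and the process can be repeated (Theorem \ref{main}, Corollary \ref{cor}).
\item The angle is sharp. If a DT of the vacuum with simple poles of any rank, in the sense of Definition \ref{datum}, gives a bounded global solution of the hierarchy, then the squared poles form quartets $\{\pm p,\pm\bar p\}$ of angle greater than $\alpha_*$ (Theorem \ref{nec}). For large poles, the obstruction below $\alpha_*$ persists on all the seeds in (1).
\end{enumerate}

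Section 2 recalls the hierarchy. Section 3 gives the factorization and its exact domain. The critical angle is found in Section 4, and the global DTs are constructed in Section 5. Section 6 contains an explicit solution that changes from global to singular at $\alpha_*$.

\section{The nonlocal DNLS hierarchy}

Let $1\le k<n$ and $J=I_{k,n-k}=\diag(I_k,-I_{n-k})$. The times $t=(t_1,\dots,t_d)$ range over an open convex set $\ct\subset\R^d$ containing $0$. The main case is $\ct=\R^d$. For a matrix function $f$ put
\[
f^\dagger(x,t,\zeta)=f(-x,t,\bar\zeta)^*.
\]
A loop $A$ is \emph{twisted} if $JA(-\zeta)J=A(\zeta)$. We split twisted loops into positive and nonpositive powers of $\zeta$, and write $A_+$ for the positive part. Let
\[
P=\begin{pmatrix}0&q\\ r&0\end{pmatrix},\qquad r=q^\dagger,\qquad U=\zeta^2J+\zeta P .
\]
There is a unique formal series $Q=J+Q_1\zeta^{-1}+\cdots$ with $Q_x=[U,Q]$ and $Q^2=I$. Its coefficients are differential polynomials in $P$ (see \cite[Section 2]{LW26}), for example
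\[
Q_1=P,\qquad Q_2=-\tfrac12JP^2,\qquad Q_3=\tfrac12(JP_x-P^3).
\]
By uniqueness $Q$ is twisted and $Q^\dagger=Q$. Put $V_j=i(\zeta^{4j}Q)_+$, so that $U^\dagger=U$ and $V_j^\dagger=-V_j$. A smooth $q$ is a \emph{solution} if the system
\begin{equation}\label{lax}
\psi_x=U\psi,\qquad \psi_{t_j}=V_j\psi\quad(1\le j\le d)
\end{equation}
is compatible for all $\zeta$. The $t_1$-flow is \eqref{dnls}. For $q=0$, a fundamental solution of \eqref{lax} is $e^{\theta J}$, where
\[
\theta(x,t,\zeta)=\zeta^2x+i\sum_{j=1}^d\zeta^{4j}t_j .
\]

This is the nonlocal hierarchy of \cite{LW26} with $\mu=\varepsilon=1$. To compare, put $\lambda=e^{i\pi/4}\zeta$, invert the frame and conjugate by a constant diagonal matrix. The case $\varepsilon=-1$ follows from $x\mapsto-x$.

\section{Rational elements and factorization}

Choose $z_1,\dots,z_N$ with $\re z_j>0$ and $z_j\ne\bar z_l$ for all $j,l$. Repetitions are allowed. Put $p_j=z_j^2$. Let $\psi_j=(f_j,h_j)\in\C^k\oplus\C^{n-k}$ be a column solution of \eqref{lax} at $\zeta=z_j$, and assume that the $\psi_j$ belonging to the same point are linearly independent. Set
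\begin{equation}\label{M}
M_{jl}=\frac{z_lf_j^\dagger f_l+\bar z_jh_j^\dagger h_l}{\bar p_j-p_l},\qquad
\tau=\det M,\qquad \Omega=\{\tau\tau^\dagger\ne0\}.
\end{equation}
Extend the lists by $z_{N+j}=-z_j$ and $\psi_{N+j}=J\psi_j$. Put
\[
\Phi=(\psi_1,\dots,\psi_{2N}),\qquad Z=\diag(z_1,\dots,z_{2N}),\qquad
\Gamma_{jl}=\frac{\psi_j^\dagger\psi_l}{\bar z_j-z_l}.
\]
Then $\bar Z\Gamma-\Gamma Z=\Phi^\dagger\Phi$, $\Gamma^\dagger=-\Gamma$, and
\begin{equation}\label{GM}
\Gamma=S\begin{pmatrix}0&M\\-M^\dagger&0\end{pmatrix}S,\qquad
S=\begin{pmatrix}I&I\\ I&-I\end{pmatrix}.
\end{equation}
So $\Gamma$ is invertible exactly on $\Omega$. There we define
\[
G(\zeta)=I+\Phi\Gamma^{-1}(\zeta-\bar Z)^{-1}\Phi^\dagger=I+G_1\zeta^{-1}+\cdots .
\]
This loop is twisted, so $G(0)$ is block diagonal and $G_1$ is block off-diagonal. It does not change if any column $\psi_j$ or row $\psi_j^\dagger$ is rescaled. Multiplying out and using $\bar Z\Gamma-\Gamma Z=\Phi^\dagger\Phi$ gives
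\begin{equation}\label{kernel}
G^\dagger(\zeta)G(w)=I+(\zeta-w)\,\Phi(\zeta-Z)^{-1}\Gamma^{-1}(w-\bar Z)^{-1}\Phi^\dagger .
\end{equation}
In particular $G^\dagger=G^{-1}$. The same relation gives $G(z_j)\psi_j=0$.

Part (i) of the next theorem is the standard Zakharov--Mikhailov dressing. For $n=2$ and $d=1$ it is \cite[Theorem 3]{Zhou18}.

\begin{theorem}\label{DT}
Let $\tilde g=G(0)^{-1}G$ and
\begin{equation}\label{new}
\tilde P=G(0)^{-1}\big(P+[G_1,J]\big)G(0).
\end{equation}

(i) The upper right block $\tilde q$ of $\tilde P$ is a solution on $\Omega$, and $\tilde g$ maps solutions of \eqref{lax} for $q$ to solutions for $\tilde q$.

(ii) Suppose a segment lies in $\Omega$ except for one endpoint. Then $\tilde P$ has no smooth extension to that endpoint. If the segment is parallel to the $x$-axis, then $\tilde P$ is unbounded on it.
\end{theorem}

\begin{proof}
(i) Let $(\partial,L)$ be $(\partial_x,U)$ or $(\partial_{t_j},V_j)$, and put $\tilde L=(\partial\tilde g+\tilde gL)\tilde g^{-1}$. At an eigenvalue $z$ of $Z$, the loop $\tilde g$ is holomorphic and $\tilde g^{-1}$ has a simple pole. The columns of the residue are combinations of the $\psi_l$ with $z_l=z$. Since
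\[
(\partial\tilde g+\tilde gL)(z)\psi_l=\partial\big(\tilde g(z)\psi_l\big)=0,
\]
$\tilde L$ has no pole at $z$. From $\tilde g^\dagger=\tilde g^{-1}$ we get $\tilde U^\dagger=\tilde U$ and $\tilde V_j^\dagger=-\tilde V_j$, so there is no pole at $\bar z$ either. Hence $\tilde L$ is a polynomial. It vanishes at $\zeta=0$ because $\tilde g(0)=I$.

Expansion at infinity gives $\tilde U=\zeta^2J+\zeta\tilde P$. The series $\tilde Q=\tilde gQ\tilde g^{-1}$ satisfies the defining equations for $\tilde P$, and $\tilde V_j=i\zeta^{4j}\tilde Q+O(1)$. Thus $\tilde V_j=i(\zeta^{4j}\tilde Q)_+$. Gauge transformations preserve compatibility, which proves (i).

(ii) If either assertion fails, then $\tilde g^{\pm1}$ solve linear equations with bounded coefficients along the segment. So they stay bounded on a circle enclosing all poles. By the maximum principle $\tilde g(\infty)^{\pm1}=G(0)^{\mp1}$ stay bounded, and hence so do the residues of $G^{\pm1}$. Let $\Phi_z$ consist of the columns of $\Phi$ with $z_l=z$. Taking residues in both variables in \eqref{kernel} shows that $\Phi_z(\Gamma^{-1})_{zz'}\Phi_{z'}^\dagger$ is bounded for each block $(\Gamma^{-1})_{zz'}$. Each $\Phi_z$ is injective at every point. So $\Gamma^{-1}$ is bounded and the endpoint lies in $\Omega$, a contradiction.
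\end{proof}

We call the DT \emph{global} if $\tau$ has no zero on $\R\times\ct$. In that case let $E$ and $\tilde E$ be the frames of $q$ and $\tilde q$, that is, the inverses of the fundamental solutions equal to $I$ at the origin. With $g=\tilde g(0,0,\cdot)$, the factorization $gE=\tilde E\tilde g$ of \cite[Theorem 5.1]{LW26} then holds at every $(x,t)$.

\begin{lemma}\label{schur}
Let $\tau_\ca$ and $G_\ca$ be formed from the indices in $\ca\subset\{1,\dots,N\}$. Where $G_\ca$ is defined, $\tau=\tau_\ca\tau'$, with $\tau'$ formed from the vectors $G_\ca(z_j)\psi_j$, $j\notin\ca$.
\end{lemma}

\begin{proof}
Apply \eqref{kernel} to $G_\ca$ with $\zeta=\bar z_j$ and $w=z_l$, and multiply by $\psi_j^\dagger$ and $\psi_l$. This shows that the matrix $\Gamma$ of the new vectors is the Schur complement of $\Gamma_\ca$ in $\Gamma$. The matrix $S$ in \eqref{GM} acts within each pair $\{j,N+j\}$, so the same holds for $M$.
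\end{proof}

Call a vector \emph{pure} if it lies in $\C^k\oplus0$ or in $0\oplus\C^{n-k}$. If all $\psi_j$ and $\psi_j^\dagger$ are pure at a point, then $JGJ=G$ there, by invariance under rescaling. So $G$ is block diagonal and $G_1=0$ at that point.

\begin{lemma}\label{pure}
If $q=0$ and all $\psi_j$ are pure, then $\tau$ has no zero, and $G$ is block diagonal and independent of $(x,t)$.
\end{lemma}

\begin{proof}
Each $\psi_j$ is a scalar multiple of a constant vector $v_j$, so only the first claim needs proof. Up to invertible diagonal factors, $M$ is the Hermitian matrix with entries $v_j^*v_l/(i(\bar p_j-p_l))$. On the indices with $\im p_j>0$, this is the Gram matrix of the independent functions $e^{ip_jy}v_j$ in $L^2(0,\infty)$. On the other indices it is minus their Gram matrix in $L^2(-\infty,0)$. A Hermitian matrix with complementary positive and negative definite diagonal blocks is invertible.
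\end{proof}

\section{The critical angle}

In this section $q=0$ and $\ct=\R^d$. We write $s=\sin\alpha$ and $c=\cos\alpha$.

\begin{definition}\label{datum}
A \emph{datum} $\cd$ consists of points $z_j$ as in Section 3 with $\re p_j\ne0$, and vectors $v_j=(a_j,b_j)\in\C^k\oplus\C^{n-k}$. We require the $a_j$ belonging to the same point to be linearly independent, and likewise the $b_j$. We put $\psi_j=e^{\theta(x,t,z_j)J}v_j$. The datum is \emph{uniform} if for some $\delta>0$
\[
|\tau|\ge\delta\prod_{j=1}^N|\psi_j|\,|\psi_j^\dagger|\qquad\text{on }\R\times\R^d .
\]
\end{definition}

For distinct $z_j$ the requirement is just $a_j\ne0$ and $b_j\neq0$. The \emph{spectrum} of $\cd$ is the set of all $p_j$ and $\bar p_j$. These are the squared poles of $G^{\pm1}$. A \emph{quartet} is a set $\{\pm p,\pm\bar p\}$, and its \emph{angle} is the angle in $(0,\pi/2)$ between $\R p$ and $\R$. Replacing all $z_j$ by $\rho z_j$, $\rho>0$, replaces $M$ by
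\begin{equation}\label{scale}
\rho^{-1}M(\rho^2x,\rho^4t_1,\dots,\rho^{4d}t_d).
\end{equation}

\begin{lemma}\label{angle}
There is $\alpha_*\in(0.23,0.24)$ such that $\min_\R H_\alpha$ has the sign of $\alpha-\alpha_*$ for $0<\alpha<\pi/2$. The minimum is attained where $0\le X\tan\alpha\le\pi/2$.
\end{lemma}

\begin{proof}
Any $X$ can be moved into this interval without increasing $|X|$ or decreasing $\sin(X\tan\alpha)$. For fixed $X$ in the interval,
\[
\frac{H_\alpha(X)}s=1+s\cosh X-c\,\frac{\sin(X\tan\alpha)}{\tan\alpha}
\]
decreases strictly when $\alpha$ decreases. So $\min H_\alpha/s$ is a strictly increasing continuous function of $\alpha$. Direct evaluation gives $H_{0.23}(2)<-0.004$. It also gives $H_{0.24}(2)>0.006$ and $|H_{0.24}'(2)|<0.002$. Since $H_{0.24}''\ge s^2>0.05$ on the interval, $\min H_{0.24}>0$.
\end{proof}

The next lemma finds values of $x$ at which $\tau$ cannot vanish for any choice of the vectors.

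\begin{lemma}\label{lines}
Let $t=0$, and let all $p_j$ have modulus $1$ and angle $\alpha$. Put $X=4cx$ and $\varphi=4sx$.

(i) Let $N=1$. If $\re p_1>0$, then $\tau$ can vanish only where $\varphi\equiv\pi-\alpha \pmod{2\pi}$. If $\re p_1<0$, it can vanish only where $\varphi\equiv\alpha$.

(ii) Let $N=2$ and $\re p_1>0>\re p_2$. Then $\tau\ne0$ at $x=0$ and wherever $H_\alpha(X)<0$.
\end{lemma}

\begin{proof}
With $a_{jl}=a_j^*a_l$ and $b_{jl}=(z_jb_j)^*(z_lb_l)$ we have
\begin{equation}\label{Mvac}
M_{jl}=\frac{z_l}{\bar p_j-p_l}\Big(a_{jl}e^{(p_l-\bar p_j)x}+p_l^{-1}b_{jl}e^{-(p_l-\bar p_j)x}\Big).
\end{equation}
So $M_{11}=0$ requires $p_1e^{4ix\im p_1}=-1$, which is (i).

For (ii), conjugating all data if necessary, assume $p_1=e^{i\alpha}$. Then $p_2=-p_1$ or $p_2=-\bar p_1$. Expanding the determinant of \eqref{Mvac} gives in both cases
\begin{equation}\label{two}
\kappa\tau=(s-ic)K_1+(s+ic)K_2+iL_1e^{i\varphi}-iL_2e^{-i\varphi}+s^2(\omega e^X+\bar\omega e^{-X}),
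\end{equation}
with the following constants:
\[
\begin{array}{c|cc}
 & p_2=-p_1 & p_2=-\bar p_1\\ \hline
\kappa & 4s^2c^2 & -4s^2\\
K_1 & c^2a_{11}a_{22}+s^2|a_{12}|^2 & a_{11}b_{22}\\
K_2 & c^2b_{11}b_{22}+s^2|b_{12}|^2 & b_{11}a_{22}\\
L_1 & c^2a_{11}b_{22} & a_{11}a_{22}-s^2|a_{12}|^2\\
L_2 & c^2b_{11}a_{22} & b_{11}b_{22}-s^2|b_{12}|^2\\
\omega & ia_{21}b_{12} & ip_1a_{21}b_{12}
\end{array}
\]
By the Cauchy--Schwarz inequality, $|\omega|^2\le K_1K_2$ and $c^4K_1K_2\le L_1L_2\le K_1K_2$. After division by $2\sqrt{K_1K_2}$, the right side of \eqref{two} therefore becomes
\[
F=s\cosh Y-ic\sinh Y+A\cosh(X+i\beta)-B\sin(\varphi-i\gamma),
\]
where $Y,\beta,\gamma$ are real, $0\le A\le s^2$ and $c^2\le B\le1$. At $x=0$ we get $\re F\ge s-s^2>0$.

Now let $H_\alpha(X)<0$. Put $A_1=A\cosh X$ and $B_1=B\sin\varphi$. Then $\sin\varphi>s$ and $B_1-A_1>s$. With $u_1=A_1(1-\cos\beta)\ge0$ and $u_2=B_1(\cosh\gamma-1)\ge0$,
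\[
\re F=s\cosh Y+A_1-B_1-u_1-u_2 .
\]
Suppose $\im F=0$. Then $c|\sinh Y|\le A_1|\sin\beta|+B_1|\cot\varphi\,\sinh\gamma|$. Moreover
\[
A_1^2\sin^2\beta\le\frac{A_1}s\,2su_1,\qquad
B_1^2\sinh^2\gamma=u_2(u_2+2B_1)\le\frac{B_1}s\,(u_2^2+2su_2).
\]
The Cauchy--Schwarz inequality gives
\[
c^2\sinh^2Y\le\frac{A_1+B_1\cot^2\varphi}{s}\,(2su_1+2su_2+u_2^2).
\]
Here $A_1+B_1\cot^2\varphi\le B/\sin\varphi-s\le1/s-s=c^2/s$. Hence $s\cosh Y\le s+u_1+u_2$, and $\re F\le s+A_1-B_1<0$.
\end{proof}

\begin{prop}\label{exist}
Let $\alpha_*<\alpha<\pi/2$, $z_1=e^{i\alpha/2}$, $z_2=-iz_1$, and $v_1=v_2=(a,b)$ with $|a|=|b|=1$. This datum is uniform for every $d$, and it stays uniform under small changes of $v_1$ and $v_2$.
\end{prop}

\begin{proof}
We have $p_2=-p_1$, so $\vartheta=\theta(0,t,z_j)$ is the same for $j=1,2$. The times act by $v_j\mapsto e^{\vartheta J}v_j$. With $y=\re\vartheta$, this multiplies $K_1$ by $e^{4y}$ and $K_2$ by $e^{-4y}$, and fixes $L_1$, $L_2$ and $\omega$. So \eqref{two} reads
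\begin{equation}\label{tau2}
2s^2c^2\tau=H_\alpha(X)+s(\cosh4y-1)-ic\sinh4y .
\end{equation}
Since $\min H_\alpha>0$, the real part is at least a positive multiple of
\[
2(\cosh X+\cosh4y)=|\psi_1||\psi_1^\dagger||\psi_2||\psi_2^\dagger| .
\]
A small change of $v_1,v_2$ changes both $\tau$ and this product by at most a small multiple of $\cosh X+\cosh4y$.
\end{proof}

\begin{theorem}\label{nec}
Let the spectrum of a datum meet exactly $\nu$ quartets. Assume $d\ge2\nu$, or $\nu=1$ and $d\ge1$.

(i) Suppose the spectrum is not a union of quartets, or has a point of angle less than $\alpha_*$. Then $\tau$ has nonzero winding number around some plane rectangle in $\R\times\R^d$. In particular $\tilde q$ has singularities.

(ii) If the DT is global and $\tilde q$ is bounded, then the spectrum is a union of quartets of angle greater than $\alpha_*$.
\end{theorem}

\begin{proof}
Let $\epsilon_j$ be the sign of $\im p_j^2$.

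\emph{Step 1: part (i) for $\nu=1$.} By \eqref{scale} assume $|p_j|=1$. The $p_j$ take one value in the right half-plane $N_1$ times and one value in the left half-plane $N_2$ times. The spectrum is a full quartet exactly when $N_1N_2\ne0$.

Let $\tau(x;y)$ be the determinant at $t=0$ for the vectors $e^{-|y|}e^{\epsilon_jyJ}v_j$. Up to a positive factor it equals $\tau(x,t)$ at $t=(-y/\sin2\alpha,0,\dots,0)$, because $\im\theta(0,t,z_j)$ does not depend on $j$ and cancels in $M$. It extends continuously to $y=\pm\infty$, where it is nonzero by Lemma \ref{pure}.

If $N_1N_2=0$, define $x_1$ by $4sx_1=\pi$. Otherwise $\alpha<\alpha_*$, and we choose $x_1$ with $H_\alpha(4cx_1)<0$ and $0\le4sx_1\le\pi/2$. This forces $4sx_1>\alpha$.

We claim that $\tau(x;y)\ne0$ for $x=0$ and for $x=x_1$. Suppose $M\xi=0$ with $\xi\ne0$. At each point $z$, replace the vectors by the single vector $\sum_{z_j=z}\xi_jv_j$, and discard $z$ if these $\xi_j$ all vanish. This is a datum with one or two vectors, and its matrix $M$ annihilates the vector with all entries $1$. That contradicts Lemma \ref{lines}.

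So $\tau(x;y)$ has a winding number around $[0,x_1]\times[-\infty,\infty]$. By \eqref{Mvac}, $\tau$ depends on the vectors only through the Gram matrices $(a_{jl})$ and $(b_{jl})$. Join both linearly to the identity. Every pair on this path comes from a datum in $\C^N\oplus\C^N$, so the winding number does not change. At the end $M$ is diagonal, and up to nowhere vanishing factors
\[
M_{jj}=\cosh\big(2\epsilon_jy+2ix\im p_j+i\arg z_j\big).
\]
Its zeros are nondegenerate. They lie at $y=0$ and the values of $\varphi$ in Lemma \ref{lines}(i). Hence the winding number is $\pm N$ if $N_1N_2=0$, and $\pm N_2$ otherwise. It is the same around $[0,x_1]\times[-y_1,y_1]$ for large $y_1$.

\emph{Step 2: part (i) for $\nu>1$.} Fix a quartet that is incomplete or has angle less than $\alpha_*$. Let $\ca$ be the set of indices belonging to the other quartets. The $p_j^2$ and $\bar p_j^2$ form $2\nu$ distinct nonreal numbers. Since $d\ge2\nu$, interpolation gives a real $t=t(y,\Lambda)$, linear in $(y,\Lambda)$, with
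\[
\theta(0,t,z_j)=\epsilon_jy\quad(j\notin\ca),\qquad
\theta(0,t,z_j)=\epsilon_j\Lambda\quad(j\in\ca).
\]
As $\Lambda\to\infty$, the vectors $e^{-\Lambda}\psi_j$, $j\in\ca$, tend to pure solutions. Form $\tau_\ca$ and $G_\ca$ from these limits. By Lemmas \ref{schur} and \ref{pure}, a positive multiple of $\tau(x,t(y,\Lambda))$ tends locally uniformly to $\tau_\ca(x)\tau'(x;y)$. Here $\tau_\ca$ has no zero, and $\tau'$ belongs to the vectors $G_\ca(z_j)v_j$, $j\notin\ca$. The matrices $G_\ca(z_j)$ are constant, block diagonal and invertible, so these vectors form a datum. Step 1 applies to $\tau'$, and the nonzero winding number persists for large $\Lambda$.

In both steps the side $x=0$ of the rectangle lies in $\Omega$, so $\tilde q$ is singular by Theorem \ref{DT}(ii).

\emph{Step 3: part (ii).} It remains to exclude a full quartet of angle $\alpha_*$. Form $\tau'$ for this quartet as in Step 2, with $\ca$ empty if $\nu=1$. Then $\tau'$ has a zero $(x_0,y_0)$ in the compact set $\{0\le\varphi\le\pi/2\}\times[-\infty,\infty]$. Otherwise it would still have none after a small decrease of the angle, contrary to Step 1. By Lemma \ref{pure}, $y_0$ is finite. The claim in Step 1 holds at $x=0$ for every angle, so $\tau'(0;y_0)\ne0$.

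By Theorem \ref{DT}(ii), the potential formed at $y=y_0$ from the limiting vectors is unbounded in $x$. If $\nu=1$, it is a time slice of $\tilde P$ up to a constant unitary conjugation. If $\nu>1$, it is the pointwise limit of $\tilde P(x,t(y_0,\Lambda))$ on its domain. In both cases $\tilde q$ is unbounded.
\end{proof}

\section{Global Darboux transformation}

We now pass to nonzero seeds. A \emph{Schwartz solution} is a solution on $\R\times\ct$ that is Schwartz in $x$, locally uniformly in $t$.

\begin{definition}\label{tame}
A bounded Schwartz solution is \emph{tame} if there is a bounded block diagonal $D(x,t)$ with $D^\dagger D=I$ and the following property. For each $z$ with $\re z^2\ne0$ and all large $\rho>0$, system \eqref{lax} at $\zeta=\rho z$ has a matrix solution $m\,e^{\theta J}$, and
\[
\sup_{\R\times\ct}|m(x,t,\rho z)-D(x,t)|\to0\qquad(\rho\to\infty).
\]
\end{definition}

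\begin{prop}\label{seeds}
There is $\eta_0>0$, depending only on $n$, such that a Schwartz solution is tame if either

(a) $\sup_{t\in\ct}\|q(\cdot,t)\|_{H^1}<\infty$, or

(b) $\eta:=\|q(\cdot,0)\|_{L^1}+\|q_x(\cdot,0)\|_{L^1}<\eta_0$.
\end{prop}

The proof uses the reduction of the Kaup--Newell problem to Zakharov--Shabat form, as in \cite{KN78,PS18,LLF23}, and a small-norm Riemann--Hilbert estimate, as in \cite{BC84}.

\begin{proof}
Put $p=\zeta^2$. For $\pm\re p\ge0$ let $\mu^\pm e^{\theta J}$ be the Jost solution of the $x$-equation. Its first block column is normalized by $\mu_1\to(I,0)$ at $x=\mp\infty$, and its second by $\mu_2\to(0,I)$ at $x=\pm\infty$. By the Volterra equations, $\mu^\pm$ is bounded in $x$, holomorphic in $\zeta$ and continuous up to $\Sigma=\{\re\zeta^2=0\}$. Near $\zeta=0$ it is $I+O(|\zeta|)$.

We have $V_j-i\zeta^{4j}J\to0$ as $|x|\to\infty$. So $(\partial_{t_j}-V_j)(\mu^\pm e^{\theta J})$ solves the $x$-equation with zero normalization, and must vanish. Thus $\mu^\pm e^{\theta J}$ solves all of \eqref{lax}. It also follows that the limits of the diagonal blocks of $\mu^\pm$ at both ends do not depend on $t$.

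Let $D_-=\diag(D_1,D_2)$ solve $\partial_xD_-=\frac12JP^2D_-$ with $D_-(-\infty,t)=I$. For $\re p\ge0$, substitution in the $x$-equation shows that
\begin{gather}
\mu_1=\begin{pmatrix}D_1\phi\\ \zeta^{-1}\big(\tfrac12rD_1\phi+D_2\chi\big)\end{pmatrix},\label{jost}\\
\phi=I+\int_{-\infty}^xW_1\chi\,dy,\qquad
\chi=\int_{-\infty}^xe^{-2p(x-y)}W_2\phi\,dy,\notag
\end{gather}
where $W_1=D_1^{-1}qD_2$ and $W_2=-D_2^{-1}(\frac12r_x+\frac14rqr)D_1$. This does not use $r=q^\dagger$. The other three block columns are therefore covered by the symmetries $(f,h,q,r,\zeta)\mapsto(h,f,-ir,-iq,i\zeta)$ and $(x,P,\zeta)\mapsto(-x,iP,i\zeta)$.

For fixed $t$, the functions $\phi$ and $\chi$ are bounded uniformly in $x$ and $p$. One integration by parts then gives $\chi=O(|p|^{-1})$ and $\phi-I=O(|p|^{-1})$. Letting $x\to+\infty$ and then $\zeta\to\infty$, we see that $D_-(+\infty,t)$ does not depend on $t$. The product $D_-^\dagger D_-$ does not depend on $x$, so it equals this constant. Hence $D=D_-\,D_-(0,0)^{-1}$ satisfies $D^\dagger D=I$. Moreover there are constant block diagonal matrices $C_\pm$ such that, for fixed $t$,
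\begin{equation}\label{asym}
\mu^\pm C_\pm=\Big(I-\frac{JP}{2\zeta}\Big)D+O(|\zeta|^{-2}),\qquad \pm\re p\ge0 .
\end{equation}

(a) Here $q$ and $D_-^{\pm1}$ are bounded, and $W_1,W_2$ are bounded in $L^2$, uniformly in $t$. By Young's inequality,
\[
\|\phi-I\|_\infty\le\frac{\|W_1\|_2\|W_2\|_2}{2\re p}\|\phi\|_\infty,\qquad
\|\chi\|_\infty\le\frac{\|W_2\|_2}{2\sqrt{\re p}}\|\phi\|_\infty .
\]
So $m=\mu^\pm C_\pm$ has the required property.

(b) Put $m=m_\pm=\mu^\pm(I\pm pC_\pm)/(1\pm p)$ for $\pm\re p\ge0$. Then $m=I$ at $\zeta=0$, and $m$ has the expansion \eqref{asym}. At $t=0$ we have $|m-I|\le C\eta$ for all $\zeta$. This follows from the Volterra equations for $|\zeta|\le1$, and from \eqref{jost} for $|\zeta|\ge1$.

On $\Sigma$ both $m_\pm e^{\theta J}$ solve \eqref{lax}. Therefore
\[
m_+=m_-(I+w),\qquad w=e^{\theta J}w_0e^{-\theta J},\qquad I+w_0=(m_-^{-1}m_+)\big|_{x=0,\,t=0}.
\]
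Since $\theta$ is imaginary on $\Sigma$, we have $|w|=|w_0|\le C\eta$. Also $w_0=O(|\zeta|)$ at $0$ and $w_0=O(|\zeta|^{-2})$ at infinity. Orient $\Sigma$ as the boundary of $\{\re p>0\}$. Then $\hat m=D^{-1}m$ satisfies
\[
\hat m(\zeta)=I+\frac1{2\pi i}\int_\Sigma\frac{\hat m_-(\xi)w(\xi)}{\xi-\zeta}\,d\xi .
\]
By \eqref{asym}, $\hat m_--I\in L^2(\Sigma)$. The Cauchy operator is bounded on $L^2(\Sigma)$, so
\[
\|\hat m_--I\|_2\le C\eta\|\hat m_--I\|_2+C\|w_0\|_2 .
\]
For small $\eta$ this bounds $\|\hat m_--I\|_2$ uniformly in $(x,t)$. Hence $\hat m_-w$ and $\hat m_-w/\xi$ are uniformly bounded in $L^1(\Sigma)$. The second bound controls $D^{-1}=\hat m(0)$, and so also $D=(D^{-1})^\dagger$. The first gives $|\hat m-I|\le C/\operatorname{dist}(\zeta,\Sigma)$. This proves the uniform convergence, and by \eqref{asym} it also bounds $P$.
\end{proof}

\begin{theorem}\label{main}
Let $q$ be tame and let $\cd=(z_j,v_j)$ be a datum. For large $\rho$, let $q_\rho$ be the DT \eqref{new} of $q$ with points $\rho z_j$ and vectors
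\[
\psi_j=m(x,t,\rho z_j)\,e^{\theta(x,t,\rho z_j)J}v_j .
\]

(i) If $\cd$ is uniform, then for all large $\rho$ the DT is global and $q_\rho$ is tame. In particular $q_\rho$ is a bounded Schwartz solution on $\R\times\ct$. At each $\zeta=\rho\bar z_j$, the equation $\psi_x=U\psi$ has a nonzero $L^2$ solution for $q_\rho$ and none for $q$. For $q=0$ and $m=I$, all this holds for every $\rho>0$.

(ii) If $\cd$ satisfies the hypotheses of Theorem \ref{nec}(i), then $q_\rho$ has singularities for all large $\rho$.
\end{theorem}

\begin{proof}
Let $\psi_j^0=e^{\theta(x,t,\rho z_j)J}v_j$, $\sigma_j=|\psi_j^0|$ and $e_j=\psi_j/\sigma_j$. Then $e_j-D\psi_j^0/\sigma_j\to0$ uniformly as $\rho\to\infty$. Put $\hat M_{jl}=\rho M_{jl}/(\sigma_j^\dagger\sigma_l)$, and define $\hat M^0$ in the same way from the $\psi_j^0$. The entries of $\hat M^0$ are bounded independently of $x$, $t$ and $\rho$. Since $D$ is block diagonal and $D^\dagger D=I$, it cancels in \eqref{M}. Therefore
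\begin{equation}\label{close}
\sup_{\R\times\ct}|\hat M-\hat M^0|\to0\qquad(\rho\to\infty).
\end{equation}

For (ii), rescale the rectangle of Theorem \ref{nec} according to \eqref{scale}. For large $\rho$ it lies in $\R\times\ct$, and by \eqref{close} the winding number is unchanged. Theorem \ref{DT}(ii) applies as before.

For (i), we have $|\det\hat M^0|\ge\delta$ with $\delta$ independent of $\rho$. Fix $\rho$ so large that $|\det\hat M|\ge\delta/2$. Then the DT is global. Compute $G$ from the bounded vectors $e_j$. By \eqref{GM} the corresponding $\Gamma^{-1}$ is bounded, so $G$ and $G^{-1}=G^\dagger$ have bounded residues. Hence $q_\rho$ is bounded, and $G(\zeta)\to I$ uniformly as $\zeta\to\infty$. The functions
\[
\tilde D=G(0)^{-1}D,\qquad \tilde m=G(0)^{-1}Gm
\]
have the properties required in Definition \ref{tame}.

Next we prove decay. All estimates here are locally uniform in $t$. The equation $m_x=\zeta^2[J,m]+\zeta Pm$ shows that the $e_j$, and hence $G(0)^{\pm1}$, have bounded $x$-derivatives of all orders. Each off-diagonal block of $m$ is a bounded solution of $(\partial_x\mp2\zeta^2)u=\text{(a Schwartz function)}$. Since $\re\zeta^2\ne0$, it is the convolution of that function with an exponentially decaying kernel, so it is Schwartz. Thus, at each end of the line, each $e_j$ and $e_j^\dagger$ is pure up to an error that decreases rapidly with all its derivatives. For pure vectors $G_1=0$. As $\Gamma^{-1}$ is bounded, $G_1$ is Schwartz. By \eqref{new}, so is $q_\rho$.

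Finally let $z=\rho z_j$. The residue of $\tilde g$ at $\bar z$ is $\Xi\,\Phi_z^\dagger$, where $\Xi$ consists of the corresponding columns of $G(0)^{-1}\Phi\Gamma^{-1}$. It is nonzero, because $\Phi_z^\dagger G^{-1}(\bar z)=0$ forces $G$ to have a pole. Take the residue of $\tilde g_x+\tilde gU=\tilde U\tilde g$ and use $(\Phi_z^\dagger)_x=-\Phi_z^\dagger U(\bar z)$. This gives $\Xi_x=\tilde U(\bar z)\Xi$. The column of $\Xi$ with index $l$ is $O(1/\sigma_l^\dagger)$, so it decays exponentially at both ends. For $q$, every solution at $\bar z$ has the form $me^{\theta J}v$ with $m^{\pm1}$ bounded, and no nonzero one lies in $L^2$.
\end{proof}

\begin{cor}\label{cor}
Let $1\le k<n$ and $\alpha_1,\dots,\alpha_\nu\in(0,\pi/2)$.

(i) If all $\alpha_j>\alpha_*$, then for every $d$ there is a uniform datum whose spectrum consists of $\nu$ quartets with these angles. Hence every tame solution has global DTs with these angles, and the new solutions are tame. If $\min(k,n-k)\ge\nu$, any $\nu$ distinct quartets with these angles form the spectrum of a uniform datum.

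(ii) Let $d\ge2\nu$, or $\nu=1$. A datum with $\nu$ quartets of these angles that takes the vacuum to a bounded solution on $\R\times\R^d$ by a global DT exists if and only if all $\alpha_j>\alpha_*$.
\end{cor}

\begin{proof}
Let $\cd$ and $\cd'$ be uniform. Form their union after multiplying the points of $\cd'$ by $\rho$. By Lemma \ref{schur}, its determinant is $\tau_\cd\tau'$, where $\tau'$ belongs to the vectors $G_\cd(\rho z_j')\psi_j'$. Since $G_\cd(\rho z_j')\to I$ uniformly, the argument for \eqref{close} shows that the union is uniform for large $\rho$. Induction from Proposition \ref{exist} gives the datum in (i), and Theorem \ref{main} applies to it.

If $\min(k,n-k)\ge\nu$, rescale the data of Proposition \ref{exist} to the given quartets. Choose their vectors $a$ mutually orthogonal, and likewise their vectors $b$. Then $M$ is block diagonal, so the union is uniform.

Part (ii) follows from (i) and Theorem \ref{nec}(ii).
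\end{proof}

\section{Explicit soliton solution}

Let $n=2$, $f=(f_1,\dots,f_N)$, $h=(h_1,\dots,h_N)$ and $Z_0=\diag(z_1,\dots,z_N)$. By \eqref{GM},
\[
G(0)=\diag\big(1+f(M^\dagger)^{-1}\bar Z_0^{-1}f^\dagger,\ 1-hM^{-1}\bar Z_0^{-1}h^\dagger\big).
\]
From \eqref{M} we have $\bar Z_0M^\dagger+MZ_0=-f^\dagger f$ and $\bar Z_0M+M^\dagger Z_0=h^\dagger h$. The matrix determinant lemma then shows that $G(0)$ is a constant multiple of $\diag(\tau/\tau^\dagger,\tau^\dagger/\tau)$. So \eqref{new} becomes
\[
\tilde q=\Big(\frac{\tau^\dagger}{\tau}\Big)^2\big(q+2f(M^\dagger)^{-1}h^\dagger\big).
\]

\begin{example}[Two colliding solitons]
Take $q=0$, $d=1$ and the datum of Proposition \ref{exist} with $a=b=1$, now for any $\alpha\in(0,\pi/2)$. Put $z=e^{i\alpha/2}$, $p=z^2$ and
\begin{align*}
F&=s\cosh(8sct)+ic\sinh(8sct)+s^2\cosh(4cx)-c^2\sin(4sx),\\
R&=\bar z\,e^{2i\bar p^2t}\big(e^{2px}-ie^{-2px}\big)-z\,e^{2ip^2t}\big(e^{2\bar px}+ie^{-2\bar px}\big).
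\end{align*}
By \eqref{tau2}, $\tau=F/(2s^2c^2)$. Expanding the $2\times2$ adjugate gives $f\operatorname{adj}(M^\dagger)h^\dagger=R/(2sc)$. Hence
\[
\tilde q(x,t)=\sin2\alpha\ \frac{\overline{F(-x,t)}\,R(x,t)}{F(x,t)^2}
\]
solves \eqref{dnls}. It describes two solitons with velocities $\pm2\sin\alpha$ that meet at $t=0$.

The function $F$ vanishes exactly where $t=0$ and $H_\alpha(4cx)=0$. For $\alpha>\alpha_*$ the solution is smooth and bounded on $\R^2$, and exponentially localized in $x$. For $\alpha\le\alpha_*$ it is a Schwartz solution for $t<0$, and by Theorem \ref{DT}(ii) its supremum tends to infinity as $t\to0$. By Theorem \ref{nec}, no other choice of vectors, ranks or matrix size gives a bounded global solution with this spectrum.
\end{example}

\section{Discussion}

The local factorization of \cite{LW26} becomes global once the poles are placed in quartets beyond the critical angle and the vectors are suitably chosen. Tame solutions form a class on which these DTs can be iterated. They also supply further bounded seeds, which Zhou asked for in \cite[Remark 3]{Zhou18}.

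The results have some limits. On a nonzero seed the poles must be large, depending on the seed. Proposition \ref{seeds} concerns a given Schwartz solution and is not an existence theorem. Theorem \ref{nec} is proved for simple poles, and with several quartets it uses the higher flows. We do not know whether, for \eqref{dnls} alone, other solitons can prevent the blow-up of a quartet below the critical angle.

Corollary \ref{cor}(i) has no counterpart for the reverse space-time hierarchy of \cite{LW26}. There the times enter $\theta$ with real coefficients. With enough flows, a time shift adds the same real number $y$ to every $\theta(x,t,z_j)$. This multiplies a transform of the vacuum by $e^{2y}$, so every nonzero transform is unbounded.

\end{document}
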